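\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\title[Integral curvature bounds and Harnack inequalities]{Critical integral curvature bounds, non-divergence operators and Harnack inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabr\'e extended the Krylov--Safonov Harnack inequality for operators in non-divergence form to manifolds of non-negative sectional curvature. Its later Riemannian versions also rest on pointwise curvature assumptions. We prove the inequality when the negative part of the sectional curvature is only small in the critical Lorentz space $L^{n/2,1}$, and hence when it is small in $L^p$ for some $p>n/2$. Collapsed manifolds are allowed, and for $n\ge3$ the result is false in every larger Lorentz space $L^{n/2,\sigma}$. On manifolds with Euclidean volume growth we deduce a Liouville theorem and, without any smallness assumption, the finite dimensionality of the spaces of solutions of polynomial growth. The proof is an ABP argument with cones, combined with a bound on the volume swept by those geodesics on which negative curvature has a definite effect.
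\end{abstract}

\maketitle

\section{Introduction}

Harnack's inequality states that a non-negative solution of an elliptic equation on a ball $B_{2R}$ satisfies
\begin{equation}\label{e:harnack0}
\sup_{B_R}u\le C\inf_{B_R}u .
\end{equation}
For equations with merely measurable coefficients there are two distinct theories. Operators in divergence form are treated by energy methods. Operators in non-divergence form,
\begin{equation}\label{e:L}
Lu=\tr(A\circ\Hess u),\qquad I\le A(x)\le\Lambda I,
\end{equation}
with $A$ a field of symmetric endomorphisms, admit no energy estimates. For them \eqref{e:harnack0} was proved in $\R^n$ by Krylov and Safonov \cite{KS,Sa}, starting from the Alexandrov--Bakelman--Pucci (ABP) estimate.

On a Riemannian manifold $(M^n,g)$ the point is to understand which geometric quantities control the constant $C$. X.~Cabr\'e \cite{Cab} showed that $C=C(n,\Lambda)$ if the sectional curvature is non-negative. S.~Kim \cite{Kim} replaced this assumption by comparison inequalities for the distance function, which hold when Pucci's minimal operator is non-negative on the Jacobi operators of $M$. Y.~Wang and X.~Zhang \cite{WZ} allowed a negative constant lower bound. There are also versions for parabolic, degenerate and nonlocal equations \cite{KKL,KL,Kim2,KKL2,JL}. In all these works the geometric assumption is a pointwise one.

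\subsection{Harnack inequalities beyond pointwise curvature bounds}
For the Laplacian, pointwise assumptions are known to be unnecessary. After the work of Gallot \cite{Ga} and Petersen--Wei \cite{PW}, local Sobolev inequalities and Harnack inequalities were obtained in \cite{DWZ,ZZ} assuming only that the negative part $\Ric_-$ of the Ricci curvature has small normalized $L^p$ norm for some $p>n/2$. See \cite{Car} for related results under a Kato condition. The proofs use integration by parts and the Bochner formula, and do not apply to \eqref{e:L}. As far as we know, it has remained open whether the Krylov--Safonov theory holds under an integral lower curvature bound, for any finite $p$. We show that it does, and we find the optimal condition in the Lorentz scale.

All manifolds are connected and without boundary. Fix $\Lambda\ge1$ and consider the Pucci operators
\[
\cM^-(X)\doteq\min_{I\le A\le\Lambda I}\tr(AX),\qquad
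\cM^+(X)\doteq\max_{I\le A\le\Lambda I}\tr(AX).
\]
For a unit vector $e$ let $\cR_e$ be the Jacobi operator, so that $\cR_ee=0$ and $\langle\cR_e\xi,\xi\rangle=\Sect(e\wedge\xi)$ for unit vectors $\xi\perp e$. We measure negative curvature by the continuous function
\[
K(x)\doteq\max\Big\{0,\ \max_{e\in T_xM,\ |e|=1}\big(-\cM^-(\cR_e)\big)\Big\}.
\]
If $\Sect_-$ denotes the negative part of the least sectional curvature, then
\[
\Ric_-\le K\le(n-1)\Lambda\,\Sect_- ,
\]
and $K=\Ric_-$ when $\Lambda=1$. The reader may therefore replace $K$ by $\Sect_-$ in the statements of this introduction. For $\Omega\subset M$ we write
\[
\|K\|_\Omega\doteq\int_0^\infty\vol\big(\Omega\cap\{K>t\}\big)^{2/n}\,dt
\]
for the norm of $K$ in the Lorentz space $L^{n/2,1}(\Omega)$, and we introduce the scale invariant quantity
\[
\kappa(o,R)\doteq\frac{R^2\,\|K\|_{B_{8R}(o)}}{\vol(B_{8R}(o))^{2/n}} .
\]

\begin{theorem}\label{th:harnack}
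Given $n\ge2$ and $\Lambda\ge1$, there exist $\varepsilon,\alpha\in(0,1)$ and $C>0$, depending only on $n$ and $\Lambda$, with the following property. Let $(M^n,g)$ be a complete Riemannian manifold, and suppose that $\kappa(o,R)\le\varepsilon$ for some $o\in M$ and $R>0$. Let $f\in L^n(B_{2R}(o))$ and let $u\in C^2(B_{2R}(o))$ satisfy
\begin{equation}\label{e:pucci}
\cM^-(\Hess u)\le|f|,\qquad\cM^+(\Hess u)\ge-|f| .
\end{equation}
Set $F\doteq R^2\big(\fint_{B_{2R}(o)}|f|^n\big)^{1/n}$. If $u\ge0$, then
\begin{equation}\label{e:harnack}
\sup_{B_R(o)}u\le C\Big(\inf_{B_R(o)}u+F\Big).
\end{equation}
Moreover, with no assumption on the sign of $u$,
\begin{equation}\label{e:holder}
\osc_{B_r(o)}u\le C\Big(\frac rR\Big)^{\alpha}\Big(\osc_{B_{2R}(o)}u+F\Big),\qquad\forall\,r\in(0,R].
\end{equation}
\end{theorem}

Every solution of $Lu=f$ satisfies \eqref{e:pucci}. When $K\equiv0$ we recover Cabr\'e's theorem, and Kim's theorem under the condition $\cM^-(\cR_e)\ge0$. By Chebyshev's inequality,
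\[
\kappa(o,R)\le\frac{2p}{2p-n}\,R^2\Big(\fint_{B_{8R}(o)}K^p\Big)^{1/p},\qquad\forall\,p>\frac n2 .
\]
So Theorem \ref{th:harnack} covers the whole range of exponents of \cite{PW,DWZ,ZZ}, with the same normalization. No upper bound on the curvature and no lower bound on the volume or on the injectivity radius are assumed. In particular, there are no charts of definite size in which the Euclidean theorem could be applied.

\subsection{About the critical Lorentz norm}
The norm $\|K\|_M$ is invariant under rescaling of the metric. Unlike the $L^p$ norms with $p>n/2$, it can therefore give information at all scales at once.

\begin{theorem}\label{th:global}
Let $(M^n,g)$, $n\ge2$, be a complete Riemannian manifold, $o\in M$ and $\beta>0$.
\begin{itemize}
\item[(a)] There exists $\varepsilon'=\varepsilon'(n,\Lambda)>0$ such that, if
\[
\limsup_{r\to\infty}\frac{\vol(B_r(o))}{r^n}\ge\beta\qquad\text{and}\qquad\|K\|_M\le\varepsilon'\beta^{2/n},
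\]
then \eqref{e:harnack} and \eqref{e:holder} hold on all balls of $M$. In particular, every $u\in C^2(M)$ which is bounded from below and satisfies $\cM^-(\Hess u)\le0\le\cM^+(\Hess u)$ is constant.
\item[(b)] Suppose that $\vol(B_r(x))\ge\beta r^n$ for all $x\in M$ and $r>0$, and that $\|K\|_M<\infty$. Let $L$ be as in \eqref{e:L} and $k\ge0$. Then
\[
\dim\big\{u\in C^2(M):\ Lu=0,\ |u(x)|=O(d(o,x)^k)\text{ as }x\to\infty\big\}\le C(n,\Lambda,\beta,\|K\|_M,k).
\]
\end{itemize}
\end{theorem}

Part (b) is a counterpart for \eqref{e:L} of the theorems of Colding--Minicozzi \cite{CM} and Li \cite{Li}.

For $n\ge3$ the space $L^{n/2,1}$ cannot be enlarged within the Lorentz scale, even for the Laplacian. Recall that for $1\le\sigma<\infty$ and $h\ge0$,
\[
\|h\|_{L^{n/2,\sigma}}^\sigma=\int_0^\infty\Big(t\,\vol(\{h>t\})^{2/n}\Big)^\sigma\,\frac{dt}t ,
\]
and that $L^{n/2,n/2}=L^{n/2}$.

\begin{proposition}\label{prop:optimal}
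Let $n\ge3$ and $1<\sigma<\infty$. There are complete metrics on $\R\times\mathbb S^{n-1}$ with two flat Euclidean ends and with $\|\Sect_-\|_{L^{n/2,\sigma}}$ arbitrarily small, which carry non-constant bounded harmonic functions. Consequently, Theorem \ref{th:harnack} and Theorem \ref{th:global}(a) fail if $L^{n/2,1}$ is replaced by $L^{n/2,\sigma}$.
\end{proposition}

These metrics are slowly opening necks. That the basic estimates of the integral theory break down in $L^{n/2}$ is well known; see \cite{Ga,Au}.

\subsection{A key step: a measure estimate via cones}
Theorem \ref{th:harnack} follows by covering arguments from the next estimate, which holds on every complete manifold.

\begin{theorem}\label{th:ABP}
Let $(M^n,g)$, $n\ge2$, be complete, and write $B_\rho=B_\rho(x_0)$ for a fixed $x_0\in M$. Let $w\in C^2(B_{5r})$ be a non-negative function such that
\[
\cM^-(\Hess w)+|\nabla w|^2\le|f|,\qquad\min_{\overline B_{3r}}w\le1 .
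\]
Then, for every $S\ge2n\Lambda$,
\[
\vol(B_{r/2})\le C(n,\Lambda)\Big(\vol\big(B_r\cap\{w\le8S\}\big)+r^n\|K\|_{B_{5r}}^{n/2}+\frac{r^{2n}}{S^n}\int_{B_{5r}}|f|^n\Big).
\]
\end{theorem}

In Cabr\'e's argument one touches the solution from below by multiples of $-d(\cdot,y)^2$ and estimates the Jacobian of the map sending the contact point $x$ to the vertex $y$. This requires an upper bound for the Hessian of $d(\cdot,y)$ at $x$. Under an integral assumption there is no such bound, and the contact points, being selected by the solution, may all lie where the curvature is very negative.

We touch instead by cones $-s\,d(\cdot,y)$ and let both $y$ and the slope $s$ vary. Geodesics from contact points to vertices which correspond to the same slope do not cross, so integrals of $K$ along them add up to an integral over $M$. We cut each geodesic when it has accumulated a definite amount of negative curvature. The volume swept by the initial pieces is controlled by the measure of the contact set, however short they are. The volume swept by the remaining pieces is controlled by $\|K\|^{n/2}$. This last bound, Proposition \ref{prop:bending}, is the main new ingredient.

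The factorization of the Jacobian that we use goes back to \cite{Cab}. Touching by functions which are singular at the vertex is an idea of Imbert and Silvestre \cite{IS}, and the integration of a Riccati inequality over a family of geodesics is the basic device of \cite{Ga,PW}.

\subsection{Structure of the paper}
Section \ref{sec:bending} contains the estimate for families of geodesics and a volume comparison which follows from it. Theorem \ref{th:ABP} is proved in Section \ref{sec:ABP}, and Theorem \ref{th:harnack} in Section \ref{sec:harnack}. Section \ref{sec:global} is devoted to Theorem \ref{th:global} and Proposition \ref{prop:optimal}.

\subsection*{Convention}
Unless other parameters are displayed, $C$ is a positive constant depending only on $n$ and $\Lambda$, not necessarily the same in different formulas.

\section{Families of geodesics and volume of balls}\label{sec:bending}

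Let $\gamma:[0,c]\to M$ be a unit speed geodesic. We identify the tangent spaces along $\gamma$ by parallel transport and write $\cR(t)=\cR_{\gamma'(t)}$. A \emph{Jacobi matrix} is a family of endomorphisms of $\gamma'(0)^\perp$ solving $P''+\cR P=0$, with $P^TP'$ symmetric. A \emph{comparison function} along $\gamma$ is a solution of
\begin{equation}\label{e:z}
z''=K(\gamma(t))\,z,\qquad z(0)\ge0,\quad z'(0)>0 .
\end{equation}
Such a function is convex and strictly increasing.

\begin{lemma}\label{lem:sturm}
Let $P$ be a Jacobi matrix with $\det P>0$ on $(0,c)$, set $j\doteq(\det P)^{1/(n-1)}$, and let $z$ be a comparison function.
\begin{itemize}
\item[(a)] If $P(0)=0$, $P'(0)=I$, $z(0)=0$ and $z'(0)=1$, then $j/z$ is non-increasing and $j\le z$.
\item[(b)] Suppose that $j(0)=z(0)=1$ and $j(t_0)\le z(t_0)$ for some $t_0\in(0,c)$. Then for every $\ell\in[t_0,c]$ the minimum of $j/z$ on $[0,\ell]$ is attained at $\ell$. In particular $j(\ell)\le z(\ell)$.
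\end{itemize}
\end{lemma}

\begin{proof}
The traced Riccati equation gives $(n-1)j''\le-\Ric(\gamma',\gamma')j$, whence $j''\le Kj$. Therefore $z^2(j/z)'=zj'-jz'$ is non-increasing on $(0,c)$. In case (a), this function tends to $0$ and $j/z$ tends to $1$ as $t\to0$.

In case (b), $(j/z)'\le0$ at some point of $(0,t_0)$, and thus at all later times. Hence $(j/z)(\ell)\le(j/z)(t_0)\le(j/z)(0)$. Since $(j/z)'$ can only change sign from positive to negative, the minimum of $j/z$ on $[0,\ell]$ is attained at an endpoint, and so at $\ell$.
\end{proof}

Where $K$ vanishes, the slope of a comparison function is constant. The next result says that geodesics along which the slope grows by a definite factor cannot carry much volume, provided that they do not overlap.

\begin{proposition}\label{prop:bending}
Let $\Omega\subset M$ be open, let $\theta,D>0$, and let $(X,\mu)$ be a $\sigma$-finite measure space. Suppose that to each point of $X$ are associated, in a measurable way, a number $\ell\in(0,D]$, a unit speed geodesic $\gamma:[0,\ell]\to M$ with $\gamma([0,\ell))\subset\Omega$, a function $J:[0,\ell]\to[0,\infty)$, and a comparison function $z$ along $\gamma$ with $z(0)\le Dz'(0)$. Assume that
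\begin{itemize}
\item[(i)] $\int_X\int_0^\ell\mathbf 1_Y(\gamma(t))J(t)\,dt\,d\mu\le\vol(Y)$ for every Borel set $Y\subset\Omega$;
\item[(ii)] $J(t)\ge J(\ell)\big(z(t)/z(\ell)\big)^{n-1}$ for all $t\in[0,\ell]$;
\item[(iii)] $z'(\ell)\ge(1+\theta)z'(0)$.
\end{itemize}
Then
\[
\int_XJ(\ell)\,d\mu\le C(n,\theta)\,D^{n-1}\|K\|_\Omega^{n/2}.
\]
\end{proposition}

\begin{proof}
Set $d\nu\doteq J(\ell)z(\ell)^{1-n}d\mu$ and $G\doteq\int_Xz'(\ell)^{n-1}d\nu$. By convexity $z(\ell)\le z(0)+\ell z'(\ell)\le2Dz'(\ell)$, so that
\[
\int_XJ(\ell)\,d\mu\le(2D)^{n-1}G .
\]
It is thus enough to bound $G$. The assumptions pass to measurable subsets of $X$, so by monotone convergence we may suppose that $0<G<\infty$. We may also suppose that $\|K\|_\Omega<\infty$. By (i) and (ii),
\begin{equation}\label{e:packing}
\int_X\int_0^\ell\mathbf 1_Y(\gamma)\,z^{n-1}\,dt\,d\nu\le\vol(Y).
\end{equation}

Fix $\lambda>0$ and consider the Lipschitz function $h\doteq(z')^{n-2}(z'-\lambda z)_+$. Since $z''\ge0$, almost everywhere on $[0,\ell]$ we have
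\[
h'\le\big((z')^{n-1}\big)'-\lambda\,(z')^{n-1}\mathbf 1_{\{z'>\lambda z\}} .
\]
We integrate and use $h(0)\le z'(0)^{n-1}$ and $h(\ell)\ge0$ to get
\begin{equation}\label{e:weak}
\lambda\int_{\{z'>\lambda z\}}(z')^{n-1}\,dt\le z'(\ell)^{n-1}.
\end{equation}
Now $z(z')^{n-2}\le\lambda^{n-2}z^{n-1}$ where $z'\le\lambda z$, while $z(z')^{n-2}\le\lambda^{-1}(z')^{n-1}$ where $z'>\lambda z$. Hence \eqref{e:packing} and \eqref{e:weak} give
\[
\int_X\int_0^\ell\mathbf 1_Y(\gamma)\,z(z')^{n-2}\,dt\,d\nu\le\lambda^{n-2}\vol(Y)+\lambda^{-2}G .
\]
Choosing $\lambda^n=G/\vol(Y)$, or letting $\lambda\to\infty$ if $\vol(Y)=0$, we see that the left hand side is at most $2\vol(Y)^{2/n}G^{1-2/n}$. We apply this to $Y=\Omega\cap\{K>\tau\}$ and integrate over $\tau>0$:
\[
\int_X\int_0^\ell K(\gamma)\,z(z')^{n-2}\,dt\,d\nu\le2\|K\|_\Omega\,G^{1-2/n}.
\]
By \eqref{e:z}, the integrand is the derivative of $(z')^{n-1}/(n-1)$. Using (iii) we conclude that
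\[
\frac\theta{1+\theta}\,G\le\int_X\big(z'(\ell)^{n-1}-z'(0)^{n-1}\big)\,d\nu\le2(n-1)\|K\|_\Omega\,G^{1-2/n},
\]
that is, $G\le C(n,\theta)\|K\|_\Omega^{n/2}$.
\end{proof}

Applied to the geodesics issuing from a point, Proposition \ref{prop:bending} gives an endpoint form of the relative volume comparison of \cite{PW}, with a non-sharp constant.

\begin{corollary}\label{cor:volume}
Let $(M^n,g)$ be complete. For all $x\in M$ and $0<r\le\rho$,
\[
\frac{\vol(B_\rho(x))}{\rho^n}\le C(n)\Big(\frac{\vol(B_r(x))}{r^n}+\|K\|_{B_\rho(x)}^{n/2}\Big).
\]
\end{corollary}

\begin{proof}
For each unit vector at $x$, let $\gamma$ be the corresponding geodesic, $c$ the minimum between $\rho$ and its cut time, $J$ the density of the volume in polar coordinates, and $z$ the comparison function with $z(0)=0$, $z'(0)=1$. By Lemma \ref{lem:sturm}(a), $J/z^{n-1}$ is non-increasing on $(0,c]$. If $c>r$, let $\ell$ be the first maximum point of $J$ on $[r,c]$. Denoting by $\mu$ the measure of the unit sphere, we have
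\[
\vol(B_\rho(x))\le\vol(B_r(x))+\rho\int_{\{c>r\}}J(\ell)\,d\mu .
\]
By Proposition \ref{prop:bending}, the directions with $z'(\ell)\ge2$ contribute at most $C(n)\rho^{n-1}\|K\|_{B_\rho(x)}^{n/2}$ to the last integral. For the other directions $t\le z(t)\le2t$ on $[0,\ell]$, so $J(t)\ge J(\ell)(t/2\rho)^{n-1}$ and
\[
J(\ell)\le\frac{n(2\rho)^{n-1}}{r^n}\int_0^rJ(t)\,dt .
\]
Their contribution is therefore at most $n(2\rho)^{n-1}r^{-n}\vol(B_r(x))$.
\end{proof}

\section{Proof of Theorem \ref{th:ABP}}\label{sec:ABP}

By scaling we take $r=1$. Replacing $|f|$ by the positive part of $\cM^-(\Hess w)+|\nabla w|^2$, we may assume that $f$ is continuous and non-negative. Note that $S\ge4$, and set
\[
E\doteq B_1\cap\{w\le8S\}.
\]
On the open set where $\nabla w\ne0$ define
\[
s(x)\doteq|\nabla w(x)|,\qquad\gamma_x(t)\doteq\exp_x\Big(t\,\frac{\nabla w(x)}{s(x)}\Big),\qquad\Psi(x,t)\doteq\big(\gamma_x(t),s(x)\big).
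\]
Thus $\Psi$ is a $C^1$ map between manifolds of dimension $n+1$.

Let $Z$ be the set of pairs $(x,t)\in\overline B_{9/2}\times[0,4]$ such that $S\le|\nabla w(x)|\le2S$, $w(x)\le8S$, $\gamma_x(t)\in\overline B_{1/2}$ and
\begin{equation}\label{e:contact}
w(x)+s(x)\,t\le w(x')+s(x)\,d(x',\gamma_x(t)),\qquad\forall\,x'\in B_5 .
\end{equation}
The set $Z$ is compact. On its projection to $M$ we define the upper semicontinuous function $c(x)\doteq\max\{t:(x,t)\in Z\}$, and we call $\cC\doteq\{c>0\}$ the contact set.

Let $x\in\cC$. Taking $x'=x$ in \eqref{e:contact} shows that $\gamma_x$ is minimizing on $[0,c(x)]$. This segment has length at most $4$ and ends in $\overline B_{1/2}$, so it lies in $B_5$. By the triangle inequality, \eqref{e:contact} holds for every $t\in[0,c(x)]$.

\begin{lemma}\label{lem:cover}
The set $(B_{1/2}\setminus E)\times[S,2S]$ is contained in
\[
\Psi\big(\{(x,t):\ x\in\cC,\ 0<t\le c(x)\}\big).
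\]
\end{lemma}

\begin{proof}
Let $y\in B_{1/2}\setminus E$ and $s\in[S,2S]$. At a minimum point of $w$ in $\overline B_3$, the function $w+s\,d(\cdot,y)$ is at most $1+7s/2<4s$. Since $w\ge0$, this function attains its minimum over $B_5$ at a point $x$ with $d(x,y)<4$ and $w(x)<8S$. As $y\notin E$, we have $x\neq y$.

Let $\gamma$ be a minimizing unit speed geodesic from $x$ to $y$, and let $p$ be one of its interior points. Then $x$ also minimizes $w+s\,d(\cdot,p)$, and $d(\cdot,p)$ is smooth near $x$. It follows that $\nabla w(x)=s\gamma'(0)$. Hence $(x,d(x,y))\in Z$ and $\Psi(x,d(x,y))=(y,s)$.
\end{proof}

\begin{lemma}\label{lem:inj}
For every Borel set $Y\subset B_5$,
\[
\int_\cC\int_0^{c(x)}\mathbf 1_Y(\gamma_x(t))\,|\det D\Psi|(x,t)\,dt\,d\mathrm{vol}(x)\le S\vol(Y).
\]
\end{lemma}

\begin{proof}
By the area formula, it suffices to show that almost every $(p,s)\in B_5\times[S,2S]$ has at most one preimage $(x,t)$ with $x\in\cC$ and $0<t<c(x)$. For fixed $p$ the function
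\[
b_p(s)\doteq\inf_{x'\in B_5}\big(w(x')+s\,d(x',p)\big),\qquad s>0,
\]
is concave, hence differentiable outside a countable set. By Fubini's theorem we may assume that $b_p$ is differentiable at $s$.

If $(x,t)$ is a preimage of $(p,s)$, then by \eqref{e:contact} the affine function $s'\mapsto w(x)+s't$ touches $b_p$ from above at $s$. So $t=b_p'(s)$ and $w(x)=b_p(s)-st$. Any other preimage is thus of the form $(\tilde x,t)$ with $w(\tilde x)=w(x)$. Writing \eqref{e:contact} at time $c(x)$ with $x'=\tilde x$, we find
\[
d\big(\tilde x,\gamma_x(c(x))\big)\ge c(x).
\]
Therefore the concatenation of $\gamma_{\tilde x}|_{[0,t]}$ and $\gamma_x|_{[t,c(x)]}$ is minimizing, and has no corner at $p$. This forces $\tilde x=x$.
\end{proof}

For $x\in\cC$, let $t_0(x)>0$ be the largest $t\le c(x)$ such that
\begin{equation}\label{e:t0}
t\,\Big(\frac{f(x)}{s(x)}+\int_0^tK(\gamma_x(\tau))\,d\tau\Big)\le1 .
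\end{equation}

\begin{lemma}\label{lem:jac}
Let $x\in\cC$, $e\doteq\gamma_x'(0)$ and $a\doteq\Hess w(e,e)$. Write $s,c,t_0$ for $s(x),c(x),t_0(x)$. Then
\begin{equation}\label{e:a}
t_0\le\frac12,\qquad0\le a\le\frac{n\Lambda s}{t_0}.
\end{equation}
If $a=0$, then $\det D\Psi(x,\cdot)\equiv0$. If $a>0$, there is a Jacobi matrix $P$ along $\gamma_x$, with $P(0)=I$ and $\det P>0$ on $[0,c)$, such that $j\doteq(\det P)^{1/(n-1)}$ satisfies
\begin{equation}\label{e:j}
|\det D\Psi|(x,\cdot)=a\,j^{n-1}\ \text{ on }[0,c],\qquad j\le3n\Lambda\ \text{ on }[0,t_0].
\end{equation}
\end{lemma}

\begin{proof}
Set $W\doteq\Hess w(x)$. For $0<t<c$ the distance from $\gamma_x(t)$ is smooth near $x$. Let $H_t$ be its Hessian at $x$, so that $H_te=0$. By \eqref{e:contact},
\[
N_t\doteq W+sH_t\ge0 .
\]
Testing the index form with parallel fields multiplied by $1-\tau/t$ gives
\[
H_t\le\frac1t\,\Pi-\int_0^t\Big(1-\frac\tau t\Big)^2\cR(\tau)\,d\tau,
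\]
where $\Pi$ is the orthogonal projection onto $e^\perp$. Choose $I\le A\le\Lambda I$ with $\tr(AW)=\cM^-(W)$. By the definition of $K$ we have $\tr(A\cR(\tau))\ge-K(\gamma_x(\tau))$, and therefore
\[
\tr N_t\le\tr(AN_t)\le f(x)-s^2+s\Big(\frac{(n-1)\Lambda}t+\int_0^tK(\gamma_x(\tau))\,d\tau\Big).
\]
In view of \eqref{e:t0}, this yields
\begin{equation}\label{e:trace}
\tr N_t+s^2\le\frac{n\Lambda s}t,\qquad0<t<t_0 .
\end{equation}
Since $0\le a=N_t(e,e)\le\tr N_t$ and $s\ge2n\Lambda$, we obtain \eqref{e:a} by letting $t\to t_0$.

Observe that $ds=W(e,\cdot)=N_t(e,\cdot)$ at $x$. If $a=0$, then $N_t\geq0$ implies $ds=0$, and $D\Psi$ is singular.

Suppose that $a>0$. Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $e^\perp$ and put $\xi_i\doteq e_i-a^{-1}W(e,e_i)\,e$. Then $\xi_1,\dots,\xi_{n-1},e,\partial_t$ is a basis of unit volume, and
\[
D\Psi(\xi_i)=(V_i(t),0),\qquad D\Psi(\partial_t)=(\gamma_x'(t),0),\qquad D\Psi(e)=(\,*\,,a).
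\]
Here $V_i$ is the Jacobi field with $V_i(0)=\xi_i$ and $V_i'(0)=s^{-1}W\xi_i\in e^\perp$. The components of the $V_i$ normal to $\gamma_x$ form the Jacobi matrix $P$ with $P(0)=I$ and $P'(0)=Q$, where $Q$ is the symmetric matrix
\[
Q_{ik}\doteq\frac1s\Big(W(e_i,e_k)-\frac{W(e,e_i)\,W(e,e_k)}a\Big).
\]
Consequently $|\det D\Psi|=a\,|\det P|$.

Let $P_0,P_1$ be the Jacobi matrices with $P_0(0)=P_1'(0)=I$ and $P_0'(0)=P_1(0)=0$. For $0<t<c$ we have $\det P_1(t)>0$, and $H_t=P_1(t)^{-1}P_0(t)$ on $e^\perp$. Hence
\begin{equation}\label{e:factor}
P(t)=P_0(t)+P_1(t)Q=P_1(t)\,(H_t+Q).
\end{equation}
The matrix $s(H_t+Q)$ is the Schur complement of the entry $a$ in $N_t$, so
\begin{equation}\label{e:schur}
0\le s(H_t+Q)\le N_t|_{e^\perp}.
\end{equation}
The Wronskian identity gives $\frac d{dt}H_t=-(P_1^TP_1)^{-1}<0$ on $e^\perp$. Since \eqref{e:schur} holds on the whole of $(0,c)$, it follows that $H_t+Q>0$ there. Thus $\det P>0$ on $[0,c)$.

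It remains to bound $j$. Let $z_1$ be the comparison function with $z_1(0)=0$ and $z_1'(0)=1$. From $z_1\le tz_1'$ we get $z_1''\le tKz_1'$, and \eqref{e:t0} then gives $z_1'\le\exp(1)<3$ on $[0,t_0]$. By Lemma \ref{lem:sturm}(a), $\det P_1(t)\le(3t)^{n-1}$ on this interval. On the other hand, by \eqref{e:trace} and \eqref{e:schur} the eigenvalues of $H_t+Q$ are at most $n\Lambda/t$ for $t<t_0$. The bound $j\le3n\Lambda$ now follows from \eqref{e:factor}.
\end{proof}

We can now estimate the volume of $B_{1/2}\setminus E$. If $x\in\cC$ and $\gamma_x(t)\in B_{1/2}$ for some $t\in[0,t_0(x)]$, then $x\in B_1$ by \eqref{e:a}, and so $x\in E$. Set
\[
\cC'\doteq\{x\in\cC:\ a>0,\ t_0<c\},
\]
and for $x\in\cC'$ let $\ell=\ell(x)$ be the first maximum point of $j$ on $[t_0,c]$. Since $c\le4$, Lemma \ref{lem:cover} and the area formula give
\begin{equation}\label{e:count}
S\vol(B_{1/2}\setminus E)\le\int_{\cC\cap E}\int_0^{t_0}|\det D\Psi|\,dt\,d\mathrm{vol}+4\int_{\cC'}a\,j(\ell)^{n-1}\,d\mathrm{vol}.
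\end{equation}
By \eqref{e:a} and \eqref{e:j}, the first term on the right is at most $CS\vol(E)$.

To treat the second term, for $x\in\cC'$ let $z$ be the comparison function along $\gamma_x$ with
\[
z(0)=1,\qquad z'(0)=\frac{3n\Lambda}{t_0}.
\]
Then $z(t_0)\ge3n\Lambda\ge j(t_0)$, so Lemma \ref{lem:sturm}(b) yields
\begin{equation}\label{e:jz}
\frac{j(t)}{z(t)}\ge\frac{j(\ell)}{z(\ell)}\quad\text{on }[0,\ell],\qquad j(\ell)\le z(\ell).
\end{equation}
Put $\theta\doteq1/(6n\Lambda)$. Let $\cC_1$ be the subset of $\cC'$ where $z'(\ell)\ge(1+\theta)z'(0)$, and let $\cC_2\doteq\cC'\setminus\cC_1$.

On $\cC_1$ we apply Proposition \ref{prop:bending} with $\Omega=B_5$, $D=4$ and $J=S^{-1}a\,j^{n-1}$. Assumption (i) follows from Lemma \ref{lem:inj}, and (ii) from \eqref{e:jz}. We obtain
\begin{equation}\label{e:C1}
\int_{\cC_1}a\,j(\ell)^{n-1}\,d\mathrm{vol}\le CS\,\|K\|_{B_5}^{n/2}.
\end{equation}

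On $\cC_2$, since $z\ge1$, we have
\[
\int_0^{t_0}K(\gamma_x(\tau))\,d\tau\le z'(\ell)-z'(0)<\theta z'(0)=\frac1{2t_0}.
\]
Because $t_0<c$, equality holds in \eqref{e:t0} at $t=t_0$. It follows that $1/t_0\le2f(x)/s\le2f(x)/S$. Moreover $a\le CS/t_0$ by \eqref{e:a}, and $j(\ell)\le z(\ell)\le1+4(1+\theta)z'(0)\le C/t_0$. Therefore
\begin{equation}\label{e:C2}
\int_{\cC_2}a\,j(\ell)^{n-1}\,d\mathrm{vol}\le CS\int_{\cC_2}t_0^{-n}\,d\mathrm{vol}\le CS^{1-n}\int_{B_5}f^n .
\end{equation}
Inserting \eqref{e:C1} and \eqref{e:C2} into \eqref{e:count} and dividing by $S$, we obtain Theorem \ref{th:ABP}. \qed

\section{Covering arguments and the proof of Theorem \ref{th:harnack}}\label{sec:harnack}

From here on the argument follows the usual scheme of the Krylov--Safonov theory, in the form given in \cite{CC,Sav,WZ,IS}. Throughout the section $o,R,f,F$ are as in Theorem \ref{th:harnack} and $\kappa(o,R)\le\varepsilon$. The number $\varepsilon=\varepsilon(n,\Lambda)$ will be decreased finitely many times. We first check that the assumption passes to smaller balls.

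\begin{lemma}\label{lem:doubling}
If $\varepsilon$ is small enough, then for all $x\in B_{2R}(o)$ and $0<r\le\rho\le4R$,
\begin{gather}
\frac{\vol(B_{8R}(o))}{R^n}\le C\,\frac{\vol(B_r(x))}{r^n},\qquad
r^n\|K\|_{B_{8R}(o)}^{n/2}\le C\varepsilon^{n/2}\vol(B_r(x)),\label{e:inherit}\\
\vol(B_\rho(x))\le C\Big(\frac\rho r\Big)^n\vol(B_r(x)).\label{e:doubling}
\end{gather}
\end{lemma}

\begin{proof}
Set $v\doteq R^{-n}\vol(B_{8R}(o))$, so that $\|K\|_{B_{8R}(o)}^{n/2}\le\varepsilon^{n/2}v$. We apply Corollary \ref{cor:volume} first at $o$ and then at $x$. Since $B_{2R}(o)\subset B_{4R}(x)\subset B_{8R}(o)$, we get
\[
v\le C\Big(\frac{\vol(B_{4R}(x))}{R^n}+\varepsilon^{n/2}v\Big)\le C\Big(\frac{\vol(B_r(x))}{r^n}+\varepsilon^{n/2}v\Big).
\]
For small $\varepsilon$ the last term is absorbed, which proves \eqref{e:inherit}. One more application of Corollary \ref{cor:volume} gives \eqref{e:doubling}.
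\end{proof}

We call \emph{supersolution} a non-negative $C^2$ function $u$ with $\cM^-(\Hess u)\le|f|$.

\begin{lemma}\label{lem:growth}
If $\varepsilon$ is small enough, there exists $T=T(n,\Lambda)>1$ with the following property. Let $r\le R$, let $u$ be a supersolution on $B_{5r}(x)\subset B_{2R}(o)$, and let $m>0$ satisfy $F\le m$ and $\min_{\overline B_{3r}(x)}u\le m$. Then
\[
\vol(B_r(x))\le C\vol\big(B_r(x)\cap\{u\le Tm\}\big).
\]
\end{lemma}

\begin{proof}
Let $w\doteq\log(1+u/m)$. Since $\Hess w+dw\otimes dw=(m+u)^{-1}\Hess u$, we have
\[
\cM^-(\Hess w)+|\nabla w|^2\le\frac{|f|}m .
\]
By \eqref{e:inherit} and $r\le R$,
\[
r^{2n}\int_{B_{2R}(o)}\frac{|f|^n}{m^n}\le\frac{r^{2n}}{R^{2n}}\vol(B_{2R}(o))\le C\vol(B_r(x)).
\]
Hence Theorem \ref{th:ABP} and Lemma \ref{lem:doubling} give, for every $S\ge2n\Lambda$,
\[
\vol(B_r(x))\le C\vol\big(B_r(x)\cap\{w\le8S\}\big)+C\big(\varepsilon^{n/2}+S^{-n}\big)\vol(B_r(x)).
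\]
We choose $\varepsilon$ small and $S$ large so as to absorb the last term, and take $T=\exp(8S)$.
\end{proof}

\begin{lemma}\label{lem:weak}
There exists $\delta=\delta(n,\Lambda)>0$ with the following property. Let $r\le R/2$, let $u$ be a supersolution on $B_{3r}(x_0)\subset B_{2R}(o)$, and let $m>0$ satisfy $u(x_0)+F\le m$. Then
\[
\vol\big(B_r(x_0)\cap\{u>tm\}\big)\le Ct^{-\delta}\vol(B_r(x_0)),\qquad\forall\,t>0 .
\]
\end{lemma}

\begin{proof}
Write $B=B_r(x_0)$. For each integer $i\ge0$ let $E_i\doteq\overline B\cap\{u\le T^im\}$, a compact set containing $x_0$. Given $x\in B\setminus E_i$, set $\rho\doteq d(x,E_i)\le d(x,x_0)$. Let $x'$ be the point at distance $\rho/2$ from $x$ on a minimizing geodesic from $x$ to $x_0$. Then
\[
B_{\rho/2}(x')\subset B_\rho(x)\cap(B\setminus E_i),\qquad
\overline B_{3\rho/2}(x')\cap E_i\ne\emptyset,\qquad
B_{5\rho/2}(x')\subset B_{3r}(x_0).
\]
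By \eqref{e:doubling} and Lemma \ref{lem:growth},
\[
\vol(B_{5\rho}(x))\le C\vol(B_{\rho/2}(x'))\le C\vol\big(B_\rho(x)\cap B\cap(E_{i+1}\setminus E_i)\big).
\]
Vitali's lemma provides a disjoint family of the balls $B_\rho(x)$ whose fivefold dilations cover $B\setminus E_i$. Summing over this family, we find
\[
\vol(B\setminus E_i)\le C\vol\big(B\cap(E_{i+1}\setminus E_i)\big).
\]
So $\vol(B\setminus E_{i+1})\le(1-C^{-1})\vol(B\setminus E_i)$ with $C>1$, and the claim follows by iteration.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:harnack})]
Suppose that $u\ge0$. Let $x_0\in B_R(o)$ and $r\doteq R/3$. We claim that
\begin{equation}\label{e:local}
u\le C\,(u(x_0)+F)\qquad\text{on }B_{r/2}(x_0).
\end{equation}
By homogeneity it is enough to bound $u$ on this ball when $u(x_0)+F\le1$. Set $q\doteq n/\delta$ and
\[
\Theta\doteq\max_{x\in\overline B_r(x_0)}\Big(1-\frac{d(x,x_0)}r\Big)^q\,u(x).
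\]
We have to show that $\Theta\le C$, and may assume that $\Theta>0$. Let $x_1$ be a maximum point, and put
\[
\rho\doteq\frac{r-d(x_1,x_0)}2,\qquad U\doteq u(x_1)=\Theta\Big(\frac r{2\rho}\Big)^q\ge\Theta .
\]
For $\eta\in(0,1/3)$ define $\eta'>0$ by $1+\eta'=(1-3\eta/2)^{-q}$. By the choice of $x_1$ we have $u\le(1+\eta')U$ on $B_{3\eta\rho}(x_1)$. By the second inequality in \eqref{e:pucci}, the function $(1+\eta')U-u$ is a supersolution on this ball. It equals $\eta'U$ at $x_1$, and it exceeds $U/2$ where $u\le U/2$. Lemma \ref{lem:weak} with $m=\eta'U+1$ gives
\[
\vol\big(B_{\eta\rho}(x_1)\cap\{u\le U/2\}\big)\le C\Big(\eta'+\frac1U\Big)^\delta\vol(B_{\eta\rho}(x_1)).
\]
Fix $\eta=\eta(n,\Lambda)$ so small that $C(2\eta')^\delta\le1/2$. If $\Theta\le1/\eta'$ we are done. Otherwise $u>U/2$ on at least half of $B_{\eta\rho}(x_1)$. Using \eqref{e:doubling} at $x_1$, and Lemma \ref{lem:weak} for $u$ at $x_0$, we then get
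\[
\Big(\frac\rho r\Big)^n\le C\,\frac{\vol(B_{\eta\rho}(x_1))}{\vol(B_r(x_0))}
\le C\,\frac{\vol\big(B_r(x_0)\cap\{u>U/2\}\big)}{\vol(B_r(x_0))}
\le CU^{-\delta}\le C\Theta^{-\delta}\Big(\frac\rho r\Big)^n .
\]
Thus $\Theta\le C$, and \eqref{e:local} is proved.

Any two points of $B_R(o)$ are joined through $o$ by a curve in $B_R(o)$ of length less than $2R$. Applying \eqref{e:local} a bounded number of times along this curve yields \eqref{e:harnack}.

Finally, let $r\le R$. Lemma \ref{lem:doubling} gives
\[
\kappa(o,r)\le C\varepsilon,\qquad r^2\Big(\fint_{B_{2r}(o)}|f|^n\Big)^{1/n}\le C\,\frac rR\,F .
\]
In proving \eqref{e:holder} we may assume that $u$ is bounded. After decreasing $\varepsilon$ one last time, we can apply \eqref{e:harnack} at scale $r$ to $\sup_{B_{2r}(o)}u-u$ and to $u-\inf_{B_{2r}(o)}u$. Adding the two inequalities, we obtain
\[
\osc_{B_r(o)}u\le(1-C^{-1})\osc_{B_{2r}(o)}u+C\,\frac rR\,F .
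\]
Now \eqref{e:holder} follows by iteration over dyadic radii.
\end{proof}

\section{Manifolds with Euclidean volume growth}\label{sec:global}

\begin{proof}[Proof (of Theorem \ref{th:global})]
(a) The upper limit of the volume ratio does not depend on the center. Letting $\rho\to\infty$ in Corollary \ref{cor:volume}, we get
\[
\beta\le C(n)\Big(\frac{\vol(B_r(x))}{r^n}+(\varepsilon')^{n/2}\beta\Big),\qquad\forall\,x\in M,\ r>0 .
\]
For small $\varepsilon'$ this gives $\vol(B_r(x))\ge C(n)^{-1}\beta r^n$, and hence $\kappa(x,R)\le C(n)\varepsilon'\le\varepsilon$ for all $x$ and $R$. So Theorem \ref{th:harnack} applies on every ball. For the last assertion, apply \eqref{e:harnack} to $u-\inf_Mu$ and let $R\to\infty$.

\smallskip
(b) We use a volume counting argument in the spirit of \cite{CM,Kl}. Let $V$ be a subspace of finite dimension $D\ge1$ of the space in the statement, and fix a Lebesgue measure $|\cdot|$ on $V$. For large $R$, the set
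\[
V_R\doteq\Big\{u\in V:\ \sup_{B_R(o)}|u|\le1\Big\}
\]
is the unit ball of a norm on $V$. By the growth assumption there is $c_V>0$ such that, for all large $R$,
\begin{equation}\label{e:lower}
|V_R|\ge c_VR^{-kD}.
\end{equation}

By dominated convergence, $\|K\|_{M\setminus B_{R/2}(o)}\to0$ as $R\to\infty$. So if $R$ is large, then $\kappa(x,R/16)\le\varepsilon$ for every $x\in\partial B_R(o)$. Set $\eta\doteq2^{-k-2}$. By \eqref{e:holder} there is $\tau=\tau(n,\Lambda,k)\in(0,1/16)$ such that
\begin{equation}\label{e:osc}
\osc_{B_{\tau R}(x)}(u-\tilde u)\le\eta,\qquad\forall\,u,\tilde u\in V_{2R},\ x\in\partial B_R(o).
\end{equation}
Letting $r\to0$ in Corollary \ref{cor:volume} shows that $\vol(B_{2R}(o))\le C(n)(1+\|K\|_M^{n/2})R^n$. Together with the lower volume bound, this implies that a maximal $\tau R$-separated subset $\{x_i\}$ of $\partial B_R(o)$ has at most $N=N(n,\Lambda,\beta,\|K\|_M,k)$ elements.

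Suppose that $u,\tilde u\in V_{2R}$ satisfy $|u(x_i)-\tilde u(x_i)|\le\eta$ for all $i$. By \eqref{e:osc}, $|u-\tilde u|\le2\eta$ on $\partial B_R(o)$, and by the maximum principle the same holds on $B_R(o)$. Hence $V_{2R}$ is covered by at most $(3/\eta)^N$ translates of $2\eta V_R$, and
\[
|V_{2R}|\le(3/\eta)^N\,2^{-(k+1)D}\,|V_R|
\]
for all large $R$. Iterating and comparing with \eqref{e:lower}, we conclude that $2^D\le(3/\eta)^N$.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:optimal})]
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $0\le\chi'\le2$. For $b\ge1$ let $\varphi$ be the smooth even function with
\[
\varphi(0)=1,\qquad\varphi'(t)=\chi\Big(\frac{\log t}b\Big)\quad\text{for }t>0 .
\]
Consider the metric $g=dt^2+\varphi(t)^2g_{\mathbb S^{n-1}}$. It is complete, and both its ends are isometric to the exterior of a Euclidean ball. Its sectional curvatures lie between $-\varphi''/\varphi$ and $(1-(\varphi')^2)/\varphi^2\ge0$. Thus $\Sect_-$ vanishes outside $\{1\le|t|\le\exp(b)\}$, and on this set
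\[
\Sect_-\le\frac2{b\,|t|\,\varphi(t)} .
\]
For $\tau\ge1$ we have $1\le\varphi(\tau)\le\tau$, so that
\[
\vol(\{|t|\le\tau\})\le C(n)\,\tau\varphi(\tau)^{n-1}\le C(n)\,(\tau\varphi(\tau))^{n/2}.
\]
It follows that
\[
\lambda\,\vol(\{\Sect_->\lambda\})^{2/n}\le C(n)\min\Big\{\frac1b,\ \lambda\exp(2b)\Big\},
\]
and that the left hand side vanishes for $\lambda\ge2/b$. Therefore
\[
\|\Sect_-\|_{L^{n/2,\sigma}}^\sigma\le C(n,\sigma)\,b^{1-\sigma}\longrightarrow0\qquad\text{as }b\to\infty .
\]

On the other hand, since $n\ge3$, the function $u(t)=\int_{-\infty}^t\varphi^{1-n}$ is harmonic, positive and bounded, with $\inf u=0$. Hence $\sup_{B_R}u/\inf_{B_R}u\to\infty$ as $R\to\infty$. At the same time $R^{-n}\vol(B_R)$ tends to twice the volume of the Euclidean unit ball, whatever the value of $b$. For large $b$ this contradicts the $L^{n/2,\sigma}$ versions of both Theorem \ref{th:harnack} and Theorem \ref{th:global}(a).
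\end{proof}

\end{document}
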